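\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\RR}{\mathbb R}
\newcommand{\cG}{\mathcal G_\omega}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\fS}{\mathfrak S}
\newcommand{\Lb}{\underline L}
\newcommand{\en}{\mathsf e}

\title{A Short Proof of the Stability of Stationary Wave Maps\\ on a Curved Background}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Shahshahani's theorem that a rotationally symmetric two-sphere carries smooth stationary wave maps into $S^2$, of every nonzero frequency and rotation number, which form a compact family that is stable in the energy norm under equivariant perturbations. The estimates on the fundamental solution in earlier proofs are replaced by one integration along characteristics and one weighted energy identity for the time derivative of the map. The proof needs no sign condition on the curvature, and the target may be any surface of revolution diffeomorphic to $S^2$.
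\end{abstract}

\section{Introduction}

This paper gives a short proof of the theorem of Shahshahani \cite{Sh} on stationary wave maps, which extends the theorem of Shatah and Tahvildar-Zadeh \cite{ST1} for the round sphere. Let $M$ be a smooth surface diffeomorphic to $S^2$ on which $SO(2)$ acts isometrically with two fixed points $p$ and $q$. On the rest of $M$ the metric is
\[
dr^2+f^2(r)\,d\theta^2,\qquad 0<r<R,\quad \theta\in\RR/2\pi\mathbb Z .
\]
Let $\Sigma\subset\RR^3$ be a smooth surface diffeomorphic to $S^2$ and invariant under the rotations $e^{\theta A}$, where
$A=\Bigl(\begin{smallmatrix}0&-1&0\\1&0&0\\0&0&0\end{smallmatrix}\Bigr)$.
A map $u:M\to\RR^3$ is \emph{equivariant}, with rotation number $l$, if $u(r,\theta)=e^{l\theta A}u(r,0)$.

\medskip
\noindent\textbf{Main Result.} \emph{Let $\omega\in\RR\setminus\{0\}$ and $l\in\mathbb Z\setminus\{0\}$. There is a nonempty set $\fS$ of smooth initial data, compact in $H^1\times L^2$, whose solutions are wave maps $\RR\times M\to\Sigma$ of degree $l$ of the form $e^{(\omega t+l\theta)A}u(r,0)$. Smooth equivariant data close enough to $\fS$ in $H^1\times L^2$ have global smooth solutions, and these stay as close to $\fS$ as we please for all time.}

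\medskip
The precise statements are Theorems \ref{thm:min} and \ref{thm:stab}. In \cite{Sh} the curvature is assumed positive near the fixed points, and the regularity theory is completed only for the round target. We need neither restriction.

\subsection{Background and History}

A wave map is a map $U:I\times M\to\Sigma$, with $I$ a time interval, for which $\Box U=U_{tt}-\Delta U$ is normal to $\Sigma$. If $\nu$ is a unit normal field of $\Sigma$, this means
\begin{equation}\label{eq:wm}
\Box U=\cQ\,\nu(U),\qquad \cQ=\nabla[\nu(U)]\cdot\nabla U-\partial_t[\nu(U)]\cdot U_t .
\end{equation}
Thus $\cQ$ is a quadratic form in $\partial U=(U_t,\nabla U)$ whose coefficients are smooth functions of $U$. The equation is energy critical, and most of the work in \cite{ST1,Sh} goes into showing that a solution stays smooth if little energy is present near $p$ and $q$.

On Minkowski space, the first results of this kind are due to Shatah and Tahvildar-Zadeh \cite{ST2} and to Christodoulou and Tahvildar-Zadeh \cite{CT}; see also \cite{SS}. They rest on H\"older estimates obtained from the fundamental solution. The method is carried to the round sphere in \cite{ST1} by a conformal transformation. It is carried to general $M$ in \cite{Sh} by estimating the curved fundamental solution through triangle comparison. A second argument then raises H\"older continuity to smoothness.

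Tao \cite{Tao} removed the symmetry assumption on Minkowski space by much deeper methods. Other curved backgrounds are treated in \cite{AGS,DZ,LOS}, for maps that reduce to a single scalar equation. The perturbations considered here may twist about the axis of $\Sigma$, so they have no such reduction. The work closest to ours in method is that of Zhou \cite{Z}, who proves small energy regularity for radial maps on Minkowski space by energy estimates alone. His proof uses a gauge, a family of Morawetz identities and a bilinear div-curl lemma to close an $H^2$ bootstrap. Our argument uses no gauge, no bilinear estimate and no continuity argument.

\subsection{General Outline}

We keep the three-part plan of \cite{ST1,Sh}. Section \ref{sec:ell} constructs the stationary maps as minimizers and proves that minimizing sequences are compact. Sections \ref{sec:wt} and \ref{sec:reg} treat the Cauchy problem. The first shows that small energy near $p$ and $q$ forces $U_t/f\in L^2_{t,x}$, and the second shows that this bound prevents blow up. Section \ref{sec:stab} deduces stability.

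No result of \cite{ST1,Sh} is used. Besides standard elliptic regularity and Sobolev inequalities, we quote only local existence for smooth data and the Brezis--Gallouet inequality. Both are stated where they are needed.

\subsection{Detailed Outline}

\emph{Existence.} The danger is that a minimizing sequence loses its degree at $p$ or $q$. We complete the square as in Bogomol'nyi \cite{Bo}, discard the topological term, and minimize what is left over equivariant maps of \emph{all} degrees. This relaxed problem has a minimizer by the direct method. The minimizer has the right degree, because an end that goes to the wrong pole can be exchanged for a harmonic end at a lower cost.

\emph{Regularity.} Put $P=U_t+U_r$. Integration along incoming characteristics against the energy flux gives $|P|\lesssim\epsilon/r$, up to a less singular term, where $\epsilon^2$ is the local energy. This estimate is in the tradition of \cite{CT,ST2}. No such bound is available for $U_t-U_r$. The key observation is that none is needed. If the equation is differentiated covariantly in $t$ and the two null derivatives are put in the right order, the only curvature term is
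\[
\cR(U_t,P)P .
\]
Hence $\sqrt f\,U_t$ solves a linear wave equation in $(t,r)$ whose potential is a small perturbation of the repulsive potential $(l^2-\frac14)/r^2$. The multiplier $r(\partial_t+\partial_r)$, which is the case $p=1$ of the $r^p$ method of Dafermos and Rodnianski \cite{DR}, now gives $U_t/f\in L^2_{t,x}$.

Covariant differentiation in $r$ is used to remove a bad term in \cite{SS,Sh}, and the $H^2$ identity of Section \ref{sec:reg} exploits the orthogonality of $U_t$ and $\Box U$ as in \cite{SS,Z}. To our knowledge the reduction to a linear equation just described, and the relaxed minimization, are new in this problem.

\emph{Stability.} This is the energy--charge argument of \cite{ST1,Sh}, an instance of the principle of Cazenave and Lions \cite{CL}. We include it for completeness.

\section{Existence of Stationary Wave Maps}\label{sec:ell}

Replacing $\theta$ by $-\theta$ if necessary, we assume from now on that $l\ge1$. The point $p$ is $r=0$ and $q$ is $r=R$. Since the metric is smooth at $p$,
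\begin{equation}\label{eq:f}
f=r+O(r^3),\qquad f'=1+O(r^2),\qquad f''=O(r),
\end{equation}
and the same holds for $f(R-r)$.

Write the metric of $\Sigma$ as $d\alpha^2+g^2(\alpha)\,d\beta^2$, $0<\alpha<H$, with poles $N$ at $\alpha=0$ and $S$ at $\alpha=H$. The function $g$ has expansions like \eqref{eq:f} at both ends. We regard $g$ and $\Phi=\int_0^\alpha g$ as functions on $\Sigma$, so that $g(y)=|Ay|$ and $\Sigma$ has area $2\pi\Phi(S)$. We use two smooth vector fields on $\Sigma$:
\[
Y=\operatorname{grad}\Phi=g\,\partial_\alpha,\qquad
Z=\operatorname{grad}(g^2/2)=gg'\,\partial_\alpha .
\]
The vector $Z(y)$ is the tangential part of $-A^2y$. The covariant derivative $\nabla^\Sigma Z$ is symmetric, with eigenvalues $(gg')'$ and $(g')^2$. Therefore
\begin{equation}\label{eq:Z}
|Y|=g,\qquad |Z|\le g,\qquad |Z|^2=g^2\bigl(1+O(g^2)\bigr),\qquad
|\nabla^\Sigma_\xi Z-\xi|\le Cg^2|\xi|
\end{equation}
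for all tangent vectors $\xi$. Along a map into $\Sigma$, the symbols $D_s,D_t,D_r$ denote covariant derivatives, that is, tangential parts of ordinary derivatives.

Let $X$ be the set of equivariant maps in $H^1(M;\Sigma)$. We use the conformal coordinate $s=\int_{R/2}^r dr'/f\in\RR$, and a dot denotes $d/ds$. Note that $f\to0$ as $|s|\to\infty$, that $\int f^2ds=\int f\,dr<\infty$, and that $e^s\sim r$ near $p$. Writing $u=e^{l\theta A}v(s)$ identifies $X$ with the set of $v\in H^1_{\rm loc}(\RR;\Sigma)$ for which
\[
\frac12\int_M|\nabla u|^2=\pi\int_\RR\bigl(|\dot v|^2+l^2g(v)^2\bigr)ds<\infty .
\]
For such $v$ the function $\frac{d}{ds}\Phi(v)=Y(v)\cdot\dot v$ is integrable. As $\Phi$ increases strictly with $\alpha$, the function $\alpha(v)$ has limits at $\pm\infty$. Since $g(v)\in L^2$, it follows that $v(\pm\infty)$ exist and belong to $\{N,S\}$. Put $[\Phi(v)]=\Phi(v(+\infty))-\Phi(v(-\infty))$. The area form $d\Phi\wedge d\beta$ pulls back under $u$ to $l\,\frac{d}{ds}\Phi(v)\,ds\wedge d\theta$. Integrating it and dividing by the area of $\Sigma$ gives the degree:
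\begin{equation}\label{eq:deg}
\deg u=l\,[\Phi(v)]/\Phi(S)\in\{0,l,-l\}.
\end{equation}
So the set $X_l$ of maps of degree $l$ in $X$ is described by $v(-\infty)=N$, $v(+\infty)=S$.

As in \cite{ST1,Sh}, stationary maps are found by minimizing
\[
\cG(u)=\frac12\int_M\bigl(|\nabla u|^2-\omega^2|Au|^2\bigr)
=\pi\int_\RR\bigl(|\dot v|^2+(l^2-\omega^2f^2)g(v)^2\bigr)ds .
\]

\begin{theorem}\label{thm:min}
Every minimizing sequence for $\cG$ in $X_l$ has a subsequence that converges strongly in $H^1$ to a minimizer in $X_l$. Every minimizer $u$ is smooth, and $e^{\omega tA}u$ is a wave map.
\end{theorem}

Completing the square gives
\begin{equation}\label{eq:bog}
\cG(u)=\pi J(v)+2\pi l\,[\Phi(v)],\qquad
J(v)=\int_\RR\bigl(|\dot v-lY(v)|^2-\omega^2f^2g(v)^2\bigr)ds .
\end{equation}
On $X_l$ the functionals $\cG$ and $\pi J$ differ by a constant. We minimize $J$ on all of $X$.

\begin{lemma}\label{lem:direct}
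Every minimizing sequence for $J$ in $X$ has a subsequence that converges locally uniformly on $\RR$ to a minimizer of $J$ in $X$.
\end{lemma}

\begin{proof}
By \eqref{eq:bog}, $\int(|\dot v|^2+l^2g(v)^2)\,ds\le J(v)+C$ on $X$. So $J$ is bounded below and a minimizing sequence $v_n$ has bounded energy. Along a subsequence, $v_n\to v$ locally uniformly and $\dot v_n\rightharpoonup\dot v$ in $L^2(\RR)$, and $v\in X$ by Fatou's lemma. The functions $\dot v_n-lY(v_n)$ are bounded in $L^2$, so they converge weakly to $\dot v-lY(v)$. The term $\int f^2g(v_n)^2ds$ converges by dominated convergence. Hence $J(v)\le\lim J(v_n)$.
\end{proof}

\begin{lemma}\label{lem:ends}
Every minimizer $v$ of $J$ in $X$ belongs to $X_l$. It is smooth on $\RR$ and satisfies
\begin{equation}\label{eq:ode}
D_s\dot v=(l^2-\omega^2f^2)\,Z(v).
\end{equation}
\end{lemma}

\begin{proof}
Compactly supported variations do not change $[\Phi(v)]$, so $v$ is a weak solution of \eqref{eq:ode}, the Euler--Lagrange equation of $\cG$. Then $\ddot v\in L^1_{\rm loc}$, so $v$ is $C^1$, and by the equation it is smooth.

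Through any point of $\Sigma$ other than a pole there is a solution of $\dot w=lY(w)$. It runs from $N$ to $S$, has finite energy $2\pi l\,\Phi(S)$, and makes the integrand of $J$ strictly negative everywhere, since $\omega\neq0$. Thus $J(v)<0$, and $v$ is not identically a pole. The poles are equilibria of \eqref{eq:ode}, so by uniqueness $v$ is not equal to a pole on any interval.

Suppose that $v(+\infty)=N$. Choose $s_0$ such that $v(s_0)$ is not a pole and $\omega^2f^2\le l^2$ on $[s_0,\infty)$. The contribution of this half-line to $J(v)$ is
\[
\int_{s_0}^\infty\bigl(|\dot v|^2+(l^2-\omega^2f^2)g(v)^2\bigr)ds+2l\,\Phi(v(s_0))>0 .
\]
Replace $v$ on $[s_0,\infty)$ by the solution of $\dot w=lY(w)$ with $w(s_0)=v(s_0)$. The new map lies in $X$, and the contribution of the half-line is now negative. This contradicts minimality, so $v(+\infty)=S$. The same argument on $(-\infty,s_0]$ excludes $v(-\infty)=S$; there the boundary term is $2l(\Phi(S)-\Phi(v(s_0)))>0$.
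\end{proof}

\begin{lemma}\label{lem:smooth}
If $v\in X$ solves \eqref{eq:ode}, then $u=e^{l\theta A}v$ is smooth on $M$ and $e^{\omega tA}u$ is a wave map.
\end{lemma}

\begin{proof}
Let $h=g(v)^2/2$, which tends to $0$ as $s\to-\infty$. By \eqref{eq:ode} and \eqref{eq:Z},
\[
\ddot h=\nabla^\Sigma_{\dot v}Z\cdot\dot v+(l^2-\omega^2f^2)|Z(v)|^2\ge(2l^2-o(1))\,h\ge(4/3)^2h
\]
near $s=-\infty$. The maximum principle gives $h\le Ce^{4s/3}$ there, and so $|D_s\dot v|\le Cg(v)\le Ce^{2s/3}$. Since $\dot v\in L^2$, we have $\liminf_{s\to-\infty}|\dot v|=0$, and integration yields $|\dot v|\le Ce^{2s/3}$. Hence $|\nabla u|\le Cr^{-1/3}$ near $p$. The same holds near $q$, so $\nabla u\in L^5(M)$.

Away from $p$ and $q$, equation \eqref{eq:ode} says that the tangential part of $\Delta u$ is $-\omega^2Z(u)$:
\begin{equation}\label{eq:ell}
\Delta u=-\bigl(\nabla[\nu(u)]\cdot\nabla u\bigr)\nu(u)-\omega^2Z(u).
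\end{equation}
The flux of $\nabla u$ through a circle of radius $r$ about $p$ or $q$ is $O(r^{2/3})$, so \eqref{eq:ell} holds on $M$ in the sense of distributions. Its right side is in $L^{5/2}$. Therefore $u\in W^{2,5/2}\subset C^{1,1/5}$, and $u$ is smooth by Schauder theory. Finally, for $U=e^{\omega tA}u$ the tangential parts of $U_{tt}=\omega^2A^2U$ and of $\Delta U$ both equal $-\omega^2Z(U)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:min}]
Lemmas \ref{lem:direct} and \ref{lem:ends} show that $\inf_XJ=\inf_{X_l}J$. So a minimizing sequence $u_n$ for $\cG$ in $X_l$ is also minimizing for $J$ in $X$. By the same lemmas, a subsequence converges almost everywhere to some $u\in X_l$ with $\cG(u)=\lim\cG(u_n)$. The convergence is strong in $L^2$ and weak in $H^1$. From $\cG(u_n)\to\cG(u)$ we get $\|\nabla u_n\|_{L^2}\to\|\nabla u\|_{L^2}$, so it is strong in $H^1$. Every minimizer of $\cG$ in $X_l$ minimizes $J$ in $X$, so Lemmas \ref{lem:ends} and \ref{lem:smooth} apply to it.
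\end{proof}

\section{A Weighted Estimate for the Time Derivative}\label{sec:wt}

By \emph{data} we mean a pair $(U_0,U_1)$ of smooth equivariant maps on $M$ with $U_0\in\Sigma$ and $U_1\in T_{U_0}\Sigma$ pointwise. Their energy in $\Omega\subset M$ is $\frac12\int_\Omega(|\nabla U_0|^2+|U_1|^2)$.

We quote the classical local theory (see \cite{SS} and \cite[Chapter 16]{Tay}). For smooth data, \eqref{eq:wm} has a unique smooth solution with values in $\Sigma$ on a maximal interval $[0,T^*)$, and if $T^*<\infty$ then $\|\partial U(t)\|_{H^2}$ is unbounded on $[0,T^*)$. By uniqueness the solution is equivariant. Its total energy $E$ is conserved.

This section and the next prove the following.

\begin{theorem}\label{thm:reg}
There is $\epsilon_0>0$, depending only on $M$, $\Sigma$ and $l$, with the following property. If $0<\rho\le R/2$ and the data have energy at most $\epsilon_0^2$ in each of the discs of radius $\rho$ about $p$ and $q$, then $T^*\ge\rho$.
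\end{theorem}

Applying this with $\rho=R/2$ at every time $t<T^*$ gives the small energy theorem of \cite{Sh}.

\begin{corollary}
If the total energy of the data is at most $\epsilon_0^2$, the solution is smooth for all time.
\end{corollary}

For the rest of this section, $U$ is a smooth equivariant solution on $[0,T)$ with $T<\rho\le R/2$, and its initial energy in each of the two discs is at most $\epsilon^2$. Constants $C$ depend only on $M$, $\Sigma$ and $l$. Constants $C_1$ may also depend on the data. We work at $\theta=0$ in the region
\[
K=\{(t,r):\ 0\le t<T,\ 0<r\le\rho-t\},
\]
where $f\sim r$, and we write $g$ and $Z$ for $g(U)$ and $Z(U)$. The point $U(t,p)$ is fixed by all rotations. It is therefore a pole and does not depend on $t$, so $g$ and $U_t$ vanish at $r=0$.

Set
\[
L=D_t+D_r,\qquad \Lb=D_t-D_r,\qquad P=U_t+U_r .
\]
We have $D_tU_r=D_rU_t$ and $U_{\theta\theta}=l^2A^2U$. So the vanishing of the tangential part of $\Box U$ reads
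\begin{equation}\label{eq:P}
\Lb P=D_tU_t-D_rU_r=\frac{f'}{f}\,U_r-\frac{l^2}{f^2}\,Z .
\end{equation}

\begin{lemma}\label{lem:ptw}
In $K$ we have $g\le C\epsilon$ and $|P|\le C\epsilon\,r^{-1}+C_1r^{-1/2}$.
\end{lemma}

\begin{proof}
Let
\[
\en=|\partial U|^2=|U_t|^2+|U_r|^2+\frac{l^2g^2}{f^2},\qquad
\cB^2=f\Bigl(|U_t-U_r|^2+\frac{l^2g^2}{f^2}\Bigr).
\]
Multiplying \eqref{eq:P} by $2fU_t$ gives $\partial_t(f\en)=\partial_r(2fU_t\cdot U_r)$. Fix $(t,r)\in K$ and put $\sigma=t+r\le\rho$. Integration over $\{0\le t'\le t,\ 0\le r'\le\sigma-t'\}$ gives the flux identity
\begin{equation}\label{eq:flux}
\int_0^r f\en(t,r')\,dr'+\int_0^t\cB^2(t',\sigma-t')\,dt'=\int_0^\sigma f\en(0,r')\,dr'\le\epsilon^2 .
\end{equation}
The first bound follows, since $g^2(t,r)=2\int_0^rZ\cdot U_r\,dr'\le\int_0^rf\en\,dr'$.

Next, by \eqref{eq:P},
\[
\Lb(\sqrt f\,P)=-\frac{f'}{2\sqrt f}\,(U_t-U_r)-\frac{l^2}{f^{3/2}}\,Z,
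\qquad\text{so}\qquad |\Lb(\sqrt f\,P)|\le\frac{C\,\cB}{r}.
\]
Integrate along the ray from $(0,\sigma)$ to $(t,r)$. By the Cauchy--Schwarz inequality and \eqref{eq:flux},
\[
\sqrt f\,|P|(t,r)\le C_1+C\epsilon\Bigl(\int_0^t\frac{dt'}{(\sigma-t')^2}\Bigr)^{1/2}\le C_1+C\epsilon\,r^{-1/2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:lin}
Let $W=\sqrt f\,U_t$ and $\mu=l^2-\frac14$. In $K$,
\begin{equation}\label{eq:W}
\Lb LW+\frac{\mu}{r^2}\,W=F,\qquad |F|\le\Bigl(\frac{C\epsilon^2}{r^2}+\frac{C_1}{r}\Bigr)|W| .
\end{equation}
\end{lemma}

\begin{proof}
Put $V=U_t$, and let $\cR$ be the curvature tensor of $\Sigma$, so that $[D_t,D_r]=\cR(U_t,U_r)$. By antisymmetry $\cR(U_t,U_r)=\cR(V,P)$. Also $D_tP=LV$. Hence
\[
D_t\Lb P=\Lb D_tP-[D_t,D_r]P=\Lb LV-\cR(V,P)P ,
\]
and applying $D_t$ to \eqref{eq:P} gives
\[
\Lb LV-\frac{f'}{f}D_rV=\cR(V,P)P-\frac{l^2}{f^2}\nabla^\Sigma_VZ .
\]
By the product rule,
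\[
\Lb LW=\sqrt f\,\Bigl(\Lb LV-\frac{f'}{f}D_rV\Bigr)-(\sqrt f)''\,V
=\cR(W,P)P-\frac{l^2}{f^2}\nabla^\Sigma_WZ-\frac{(\sqrt f)''}{\sqrt f}\,W .
\]
From \eqref{eq:f} we have $f^{-2}=r^{-2}+O(1)$ and $(\sqrt f)''/\sqrt f=-\frac14r^{-2}+O(1)$. Together with the last bound in \eqref{eq:Z}, this gives the equation in \eqref{eq:W} with
\[
|F|\le C\bigl(|P|^2+g^2r^{-2}+1\bigr)|W| .
\]
Now apply Lemma \ref{lem:ptw}.
\end{proof}

\begin{proposition}\label{prop:wt}
There is $\epsilon_0>0$, depending only on $M$, $\Sigma$ and $l$, such that if $\epsilon\le\epsilon_0$ then
\[
\int_0^T\|U_t/f\|_{L^2(M)}^2\,dt<\infty .
\]
\end{proposition}

\begin{proof}
Let $a=r|LW|^2$ and $b=\mu|W|^2/r$. Taking the inner product of \eqref{eq:W} with $2rLW$ gives
\[
(\partial_t-\partial_r)a+(\partial_t+\partial_r)b+|LW|^2+\frac{\mu}{r^2}|W|^2
=2rF\cdot LW\le|LW|^2+r^2|F|^2 .
\]
Here $r^2|F|^2\le(C\epsilon^4r^{-2}+C_1)|W|^2$. Choose $\epsilon_0$ so that $C\epsilon_0^4\le\frac14$. Since $\mu\ge\frac34$,
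\begin{equation}\label{eq:ab}
\partial_t(a+b)-\partial_r(a-b)+\frac{|W|^2}{2r^2}\le C_1|W|^2 .
\end{equation}
For $t<T$ the map $U_t$ is smooth and vanishes at $p$, so $a$ and $b$ are $O(r^2)$ as $r\to0$. Integrate \eqref{eq:ab} over $0<r<\rho-t$ and put $I(t)=\int_0^{\rho-t}(a+b)\,dr\ge0$. The axis contributes nothing, and we obtain
\[
I'(t)+2b(t,\rho-t)+\int_0^{\rho-t}\frac{|W|^2}{2r^2}\,dr\le C_1\int_0^{\rho-t}f|U_t|^2\,dr\le C_1E .
\]
As $b\ge0$ and $I(0)<\infty$, it follows that
\[
\iint_K\frac{|U_t|^2}{f^2}\,f\,dr\,dt\le C\iint_K\frac{|W|^2}{r^2}\,dr\,dt\le C\bigl(I(0)+C_1ET\bigr)<\infty .
\]
The same argument, with $R-r$ in place of $r$, applies to the cone about $q$. Outside the two cones the distance to $\{p,q\}$ is at least $\rho-T>0$. There $f$ is bounded below, and the integral is controlled by the energy.
\end{proof}

\section{Higher Regularity}\label{sec:reg}

The following criterion needs no smallness.

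\begin{proposition}\label{prop:cont}
Let $U$ be a smooth equivariant solution on $[0,T)$, with $T<\infty$. If $\int_0^T\|U_t/f\|_{L^2}\,dt<\infty$, then $\|\partial U(t)\|_{H^2}$ is bounded on $[0,T)$.
\end{proposition}

\begin{proof}
Constants in this proof may depend on $U$ but not on $t$.

\emph{Step 1: $\partial U$ is bounded in $H^1$.} Let $\Lambda(t)=1+\int_M(|\nabla U_t|^2+|\Delta U|^2)$. Conservation of energy and the elliptic estimate for $\Delta$ give $\|\partial U\|_{H^1}\le C\Lambda^{1/2}$. We integrate by parts and use \eqref{eq:wm} and $U_t\cdot\nu(U)=0$:
\[
\tfrac12\Lambda'=-\int_MU_t\cdot\Delta\bigl(\cQ\,\nu(U)\bigr)
=-\int_MU_t\cdot\bigl(2\nabla^i\cQ\,\nabla_i[\nu(U)]+\cQ\,\Delta[\nu(U)]\bigr).
\]
With $\en=|\partial U|^2$ as before, we have $|\cQ|\le C\en$ and $|\nabla[\nu(U)]|\le C\en^{1/2}$. Also
\[
|\nabla\cQ|\le C\en^{1/2}(|\nabla\partial U|+\en),\qquad
|\Delta[\nu(U)]|\le C(|\nabla\partial U|+\en).
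\]
Therefore
\begin{equation}\label{eq:Lam}
\Lambda'\le C\int_M|U_t|\,\en\,(|\nabla\partial U|+\en)
\le C\,\|U_t/f\|_{L^2}\,\|f\en\|_{L^\infty}\bigl(\Lambda^{1/2}+\|\en\|_{L^2}\bigr).
\end{equation}
We claim that
\begin{equation}\label{eq:sob}
\|f\en\|_{L^\infty}+\|\en\|_{L^2}\le C\|\en\|_{W^{1,1}}\le C\|\partial U\|_{L^2}\|\partial U\|_{H^1}\le C\Lambda^{1/2}.
\end{equation}
The bound on $\|\en\|_{L^2}$ is the Sobolev embedding $W^{1,1}(M)\subset L^2(M)$. For the bound on $f\en$, note that $\en$ does not depend on $\theta$, and that for $r\le R/2$
\[
\en(r)\le\frac4R\int_{R/2}^{3R/4}\en\,dr'+\int_r^{3R/4}|\partial_r\en|\,dr' .
\]
Multiply by $f(r)$ and use $f(r)\le Cf(r')$ for $r\le r'\le3R/4$. The case $r\ge R/2$ is symmetric. The remaining inequalities in \eqref{eq:sob} follow from $|\nabla\en|\le2|\partial U||\nabla\partial U|$ and conservation of energy.

By \eqref{eq:Lam} and \eqref{eq:sob}, $\Lambda'\le C\|U_t/f\|_{L^2}\Lambda$. Gronwall's inequality shows that $\Lambda$ is bounded.

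\emph{Step 2: $\partial U$ is bounded in $H^2$.} This step is standard. Define $\Gamma(t)\ge3$ by
\[
\Gamma^2=9+\|(1-\Delta)U_t\|_{L^2}^2+\|\nabla(1-\Delta)U\|_{L^2}^2 ,
\]
so that $\Gamma\sim1+\|\partial U\|_{H^2}$ and $\Gamma'\le\|(1-\Delta)\Box U\|_{L^2}$. By Step 1, $U$ is bounded in $H^2$, and so is every smooth function of $U$. The space $H^2(M)$ is an algebra, with $\|\phi\psi\|_{H^2}\le C(\|\phi\|_{L^\infty}\|\psi\|_{H^2}+\|\phi\|_{H^2}\|\psi\|_{L^\infty})$. So \eqref{eq:wm} gives
\[
\Gamma'\le C\|\partial U\|_{L^\infty}\|\partial U\|_{H^2}.
\]
The Brezis--Gallouet inequality \cite{BG}, transferred to $M$ by a partition of unity, states that $\|\phi\|_{L^\infty}\le C\sqrt{\log(3+\|\phi\|_{H^2})}$ whenever $\|\phi\|_{H^1}\le1$. By Step 1 it yields $\|\partial U\|_{L^\infty}\le C\sqrt{\log\Gamma}$. Hence $(\sqrt{\log\Gamma})'\le C$, and $\Gamma$ is bounded on $[0,T)$.
\end{proof}

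\begin{proof}[Proof of Theorem \ref{thm:reg}]
Take $\epsilon_0$ from Proposition \ref{prop:wt} and suppose that $T^*<\rho$. Then $\|U_t/f\|_{L^2}$ is square integrable, hence integrable, on $[0,T^*)$. By Proposition \ref{prop:cont}, $\|\partial U\|_{H^2}$ is bounded there. This contradicts the local theory.
\end{proof}

\section{Stability}\label{sec:stab}

Let $d$ be the distance in $H^1(M)\times L^2(M)$, and write $\mathbf U(t)=(U(t),U_t(t))$. Put $G^*=\min_{X_l}\cG$ and
\[
\fS=\{(u,\omega Au):\ u\in X_l,\ \cG(u)=G^*\}.
\]
By Theorem \ref{thm:min}, $\fS$ is nonempty and compact, and its elements are the data of the smooth stationary wave maps $e^{\omega tA}u$.

\begin{theorem}\label{thm:near}
There is $\eta>0$ such that, for every $T<\infty$, a smooth equivariant solution on $[0,T)$ with $d(\mathbf U(t),\fS)<\eta$ for all $t<T$ extends smoothly beyond $T$.
\end{theorem}

\begin{proof}
Since $\fS$ is compact, there is $\rho\in(0,R/2]$ such that every element of $\fS$ has energy at most $\epsilon_0^2/4$ in the discs of radius $\rho$ about $p$ and $q$. The square root of the energy in a disc is a seminorm, bounded by the norm of $H^1\times L^2$. So with $\eta=\epsilon_0/2$, each $\mathbf U(t)$ has energy at most $\epsilon_0^2$ in both discs. Apply Theorem \ref{thm:reg} from an initial time greater than $T-\rho$.
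\end{proof}

\begin{theorem}\label{thm:stab}
For every $\epsilon\in(0,\eta)$ there is $\delta>0$ with the following property. If the data satisfy $d((U_0,U_1),\fS)<\delta$, then the solution is smooth on $\RR\times M$ and
\[
d(\mathbf U(t),\fS)<\epsilon\qquad\text{for all }t\in\RR .
\]
\end{theorem}

\begin{proof}
The charge $\int_MAU\cdot U_t$ is conserved. Indeed, $A$ is antisymmetric and $AU$ is tangent to $\Sigma$, so its derivative is $\int_MAU\cdot\Delta U=-\int_MA\nabla U\cdot\nabla U=0$. Consider
\[
\cE(u,w)=\frac12\int_M\bigl(|\nabla u|^2+|w|^2\bigr)-\omega\int_MAu\cdot w
=\cG(u)+\frac12\|w-\omega Au\|_{L^2}^2 .
\]
This functional is conserved by the flow, is continuous on $H^1\times L^2$, and equals $G^*$ on $\fS$.

There is $\kappa>0$ such that
\begin{equation}\label{eq:coer}
u\in X_l,\quad\cE(u,w)<G^*+\kappa\qquad\Longrightarrow\qquad d((u,w),\fS)<\epsilon .
\end{equation}
Otherwise there would be pairs $(u_n,w_n)$ at distance at least $\epsilon$ from $\fS$, with $u_n\in X_l$, $\cG(u_n)\to G^*$ and $w_n-\omega Au_n\to0$ in $L^2$. By Theorem \ref{thm:min} a subsequence would converge to a point of $\fS$, which is absurd.

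The degree of $u$ is a fixed multiple of $\int_M\nu(u)\cdot(u_r\times f^{-1}u_\theta)$, so it is continuous on $X$ in the $H^1$ topology. By \eqref{eq:deg} it is locally constant. Since $\fS$ is compact, there is $\delta>0$ such that all data within $\delta$ of $\fS$ satisfy $U_0\in X_l$ and $\cE(U_0,U_1)<G^*+\kappa$. Both conditions persist as long as the solution is smooth. By \eqref{eq:coer}, $d(\mathbf U(t),\fS)<\epsilon<\eta$ on $[0,T^*)$, and Theorem \ref{thm:near} gives $T^*=\infty$. Theorem \ref{thm:reg} and the conservation laws hold equally backward in time, so the same argument covers $t<0$.
\end{proof}

\end{document}
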